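\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{thm}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathrm{S}^n}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{RATIONAL APPROXIMATION ON SPHERES VIA GREEN'S FORMULA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ouaggag's effective estimate for the number of rational approximants to almost every point of the sphere $\Sn$, $n\geq 2$, with error term $O(T^{1/2}\log^4T)$. It uses neither mixing nor spectral theory. All the equidistribution that is needed comes from applying the divergence theorem to one bounded solution of a Poisson equation.
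\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\paragraph{\textbf{Counting approximants on the sphere}}
For almost every $\alpha\in\R^m$, a theorem of Schmidt \cite{Sch60} counts the solutions of $\|\alpha-\mathbf p/q\|<cq^{-1-1/m}$ with $1\le q<e^T$: their number is a constant times $T$, up to an error $O(T^{1/2+\varepsilon})$. Here and below $\|\cdot\|$ is the Euclidean norm. In the intrinsic version of the problem, both $\alpha$ and $\mathbf p/q$ lie on the unit sphere $\Sn\subset\R^{n+1}$. Kleinbock and Merrill \cite{KM15} showed that the critical rate of approximation is then $1/q$. The corresponding counting function is
\[
N_{T,c}(\alpha)\coloneqq\Bigl|\Bigl\{(\mathbf p,q)\in\Z^{n+1}\times\mathbb N:\ \frac{\mathbf p}{q}\in\Sn,\ 1\le q<\cosh T,\ \Bigl\|\alpha-\frac{\mathbf p}{q}\Bigr\|<\frac cq\Bigr\}\Bigr|,
\]
where $c>0$ and the pairs $(\mathbf p,q)$ need not be primitive. Alam and Ghosh \cite{AG22} deduced from the ergodic theorem that $N_{T,c}(\alpha)/T$ tends almost everywhere to a positive constant, and Ouaggag obtained a power saving.

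\begin{thm}[\cite{Oua22}]\label{old}
For $n\ge2$ there is $\gamma=\gamma(n)<1$ such that, for every $c>0$ and almost every $\alpha\in\Sn$, one has $N_{T,c}(\alpha)=C_{c,n}T+O_\alpha(T^\gamma)$ as $T\to\infty$. The constant $C_{c,n}>0$ is computable and depends only on $c$ and $n$.
\end{thm}

The proof in \cite{Oua22} applies effective double equidistribution of expanding horospheres to a smoothed and truncated Siegel transform. Ouaggag later used multiple equidistribution to obtain a central limit theorem and a sharper error term \cite{Oua24}. Pfitscher \cite{Pfi25} carried the method over to rank one flag varieties, and Pfitscher and Yu \cite{PY26} treat Grassmannians by means of effective mixing. Kelmer and Yu \cite{KY23,KY26} count reduced fractions on ellipsoids, for general approximating functions, using a second moment formula from the spectral theory of Eisenstein series.

We prove the following form of Theorem \ref{old} without any of these tools. The point of the paper is the proof rather than the exponent.

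\begin{thm}\label{main}
Let $n\ge2$ and $c>0$, and let $C_{c,n}>0$ be given by \eqref{constant}. For almost every $\alpha\in\Sn$, as $T\to\infty$,
\[
N_{T,c}(\alpha)=C_{c,n}T+O_\alpha\bigl(T^{1/2}\log^4T\bigr).
\]
In particular, Theorem \ref{old} holds with any $\gamma\in(1/2,1)$.
\end{thm}

\paragraph{\textbf{Outline of the paper}}
The main term is logarithmic in the denominator, so no local asymptotic formula for the number of rational points is required. An estimate of Mertens type is enough: an upper bound, with the correct leading constant, for the sum of $q^{-n}$ over the rational points of a cap (Proposition \ref{mertens}).

To prove it, we attach disjoint horoballs to the rational points (Section \ref{sec:horoballs}) and place the same bump function on each. For a suitable bump, the sum of these functions is $1+\Delta u$ with $u$ and $\nabla u$ bounded (Section \ref{sec:poisson}). Integrating this identity over the sector above a cap gives the estimate (Section \ref{sec:equi}). A variance bound follows by expanding a square, and it implies the theorem (Section \ref{sec:count}). The only results quoted are Mahler's criterion, Minkowski's lemma on congruence subgroups, the Poincar\'e inequality on a bounded domain, and interior regularity for the Laplacian.

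Several ideas are borrowed. The use of disjoint horoballs to control overlaps of caps is due to Sullivan \cite{Sul82}, who needed such bounds only up to a constant factor; for quadrics see \cite{Dru05,FKMS22}. Lemma \ref{compact} is a classical argument of reduction theory, as in \cite{MT62}. Solving a Poisson equation to control fluctuations is a standard device for Markov processes \cite{GL78}, and Le Jan \cite{LJ94} used related ideas for the geodesic flow. The final dyadic argument is that of Rademacher and Menshov, also used in \cite{Sch60,Oua22}. What we add is the derivation of the overlap bound, with its exact constant, from the divergence theorem.

\section{Diophantine approximation on \texorpdfstring{$\Sn$}{the sphere} and horoballs}\label{sec:horoballs}

We fix $n\geq2$ and $c>0$. Implied constants depend only on $n$ and $c$, and also on $\alpha$ where this is indicated.

\medskip
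\paragraph{\textbf{Separation of rational points}}
Let $\sigma$ be the rotation invariant probability measure on $\Sn$. The cap $B(x,r)=\{\alpha\in\Sn:\|\alpha-x\|<r\}$ has measure $n\omega\int_0^{\min(r,2)}s^{n-1}(1-s^2/4)^{(n-2)/2}\,ds$, where $\omega>0$ depends only on $n$. Hence, for all $r>0$,
\begin{equation}\label{cap}
\sigma(B(x,r))\le\omega r^n\qquad\text{and}\qquad\sigma(B(x,r))=\omega r^n+O(r^{n+2}).
\end{equation}

Equip $\R^{n+2}$ with the form $\langle y,z\rangle=y^{\mathsf T}Jz$, where $J=\operatorname{diag}(1,\dots,1,-1)$. Let $\cP$ be the set of primitive vectors $v=(\mathbf p_v,q_v)\in\Z^{n+1}\times\mathbb N$ with $\langle v,v\rangle=0$, and put $x_v=\mathbf p_v/q_v\in\Sn$. For distinct $v,w\in\cP$ we have $x_v\neq x_w$, so by integrality
\begin{equation}\label{sep}
\tfrac12q_vq_w\|x_v-x_w\|^2=-\langle v,w\rangle\ge1 .
\end{equation}
Thus the caps $B(x_v,1/(4Y))$ with $q_v\le2Y$ are disjoint. Comparing measures, we get for $x\in\Sn$, $r>0$ and $Y\ge\max(1,1/r)$
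\begin{align}
\bigl|\{v\in\cP:\ q_v\le2Y,\ \|x_v-x\|\le r\}\bigr|&\ll(rY)^n,\label{ball}\\
\bigl|\{v\in\cP:\ q_v\le2Y,\ r-2/Y\le\|x_v-x\|\le r+c/Y\}\bigr|&\ll(rY)^{n-1}.\label{shell}
\end{align}

\paragraph{\textbf{Horoballs}}
Let $\HH=\{z\in\R^{n+2}:\langle z,z\rangle=-1,\ z_{n+2}>0\}$ be hyperbolic space, with origin $o=(0,\dots,0,1)$. For $v\in\cP$ put
\[
h_v(z)=-\langle v,z\rangle>0,\qquad H_v=\{z\in\HH:h_v(z)<1/2\}.
\]
We have $-\langle v,w\rangle\le2h_v(z)h_w(z)$, as one sees by moving $z$ to $o$. By \eqref{sep}, the horoballs $H_v$ are therefore disjoint.

We use polar coordinates $z=(\alpha\sinh t,\cosh t)$, with $t\ge0$ and $\alpha\in\Sn$, and the measure $d\mu=d\sigma(\alpha)\,dt$, which is not the hyperbolic volume. In these coordinates
\begin{equation}\label{polar}
h_v=q_ve^{-t}+\tfrac12q_v\|\alpha-x_v\|^2\sinh t .
\end{equation}
On $H_v$ we have $e^t>2q_v\geq 2$, hence $\sinh t>e^t/4$, and so
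\begin{equation}\label{shadow}
t>\log q_v\quad\text{and}\quad\|\alpha-x_v\|<2(q_ve^t)^{-1/2}<2/q_v\qquad\text{on }H_v .
\end{equation}
In particular the family $(H_v)$ is locally finite, and for $Q\geq1$
\begin{equation}\label{tail}
\mu\bigl(H_v\cap\{t\ge\log Q\}\bigr)\ll(q_vQ)^{-n/2}.
\end{equation}
Finally, let $0<h\le1/2$ and substitute $s=q_ve^{-t}$ in \eqref{polar}. The condition $h_v<h$ becomes $0<s<h$ and $\|\alpha-x_v\|^2<4s(h-s)/(q_v^2-s^2)$. By \eqref{cap}, uniformly in $h$,
\begin{equation}\label{mass0}
\mu(\{h_v<h\})=\omega\beta h^nq_v^{-n}\bigl(1+O(q_v^{-2})\bigr),\qquad\beta\coloneqq\int_0^1\bigl(4s(1-s)\bigr)^{n/2}\,\frac{ds}{s}.
\end{equation}

\section{A potential for the horoballs}\label{sec:poisson}

\subsection{Compactness}
Let $\Gamma_0=\{\gamma\in\mathrm{GL}_{n+2}(\Z):\gamma^{\mathsf T}J\gamma=J\}$. Let $\Gamma$ be the finite index subgroup of those elements that preserve $\HH$ and are congruent to the identity modulo $3$. By Minkowski's lemma, an integer matrix of finite order satisfying this congruence is the identity. So $\Gamma$ is discrete and torsion free, and $M=\Gamma\backslash\HH$ is a connected Riemannian manifold. The group $\Gamma$ permutes $\cP$, and $h_{\gamma v}(\gamma z)=h_v(z)$.

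\begin{lem}\label{compact}
The set $\cK=\{z\in\HH:h_v(z)\ge1/4\text{ for all }v\in\cP\}$ has compact image in $M$.
\end{lem}

\begin{proof}
Given $z\in\cK$, choose a real matrix $g$ with $g^{\mathsf T}Jg=J$ and $gz=o$. Let $y\in\Z^{n+2}\setminus\{0\}$. If $\langle y,y\rangle\ne0$, then $\|gy\|^2\ge|\langle y,y\rangle|\ge1$. Otherwise $y$ is an integer multiple of some $v\in\cP$, and $\|gy\|\ge|\langle gv,o\rangle|=h_v(z)\ge1/4$. Mahler's criterion says that unimodular lattices whose nonzero vectors have length at least $1/4$ admit uniformly bounded bases. So there is $\gamma\in\mathrm{GL}_{n+2}(\Z)$ such that $g\gamma$ is bounded independently of $z$.

The integer matrix $\gamma^{\mathsf T}J\gamma=(g\gamma)^{\mathsf T}J(g\gamma)$ then takes only finitely many values. Hence $\gamma$ lies in one of finitely many right cosets of $\Gamma_0$, and so $\gamma=\gamma'\gamma''$ with $\gamma'\in\Gamma$ and $\gamma''$ in a fixed finite set. It follows that $g\gamma'$ is bounded, and so is $\gamma'^{-1}z=(g\gamma')^{-1}o$. Since $\cK$ is closed and $\Gamma$-invariant, this proves the lemma.
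\end{proof}

\subsection{The Poisson equation}
Fix smooth functions $f_0,f_1:(0,\infty)\to[0,1]$ that vanish on $[1/2,\infty)$, with $f_0=1$ and $f_1=0$ on $(0,1/4]$, and $f_1\not\equiv0$. The sums $F_i=\sum_{v\in\cP}f_i(h_v)$ are smooth functions on $M$. Since the horoballs are disjoint, $1-F_0$ and $F_1$ are nonnegative and vanish outside $\cK$. By Lemma \ref{compact} we may define
\[
\lambda=\frac{\int_M(1-F_0)}{\int_MF_1}\geq0,\qquad f=f_0+\lambda f_1\ge0,\qquad F=\sum_{v\in\cP}f(h_v),
\]
where integrals over $M$ refer to hyperbolic volume. Then $F-1$ has compact support in $M$ and integral zero. Writing $f(h_v)=-\int_{h_v}^\infty f'(h)\,dh$ and using \eqref{mass0}, we also find
\begin{equation}\label{mass}
\int f(h_v)\,d\mu=\kappa^{-1}q_v^{-n}+O(q_v^{-n-2}),\qquad\kappa^{-1}\coloneqq\omega\beta\int_0^\infty nh^{n-1}f(h)\,dh>0 .
\end{equation}

\begin{prop}\label{poisson}
There is a smooth function $u$ on $\HH$ such that $\Delta u=F-1$ and both $u$ and $|\nabla u|$ are bounded. Here $\nabla$ and $\Delta=\operatorname{div}\nabla$ refer to the hyperbolic metric.
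\end{prop}

\begin{proof}
We use Dirichlet's principle. Put $\phi=F-1$. Let $\mathcal H$ be the space of real $u\in H^1_{\mathrm{loc}}(M)$ with $\nabla u\in L^2(M)$, modulo constants, normed by $\|\nabla u\|_{L^2}$. The manifold $M$ is exhausted by connected, relatively compact, smooth domains $U$, on each of which the Poincar\'e inequality $\inf_{a\in\R}\|u-a\|_{L^2(U)}\le C_U\|\nabla u\|_{L^2(U)}$ holds. Hence $\mathcal H$ is a Hilbert space. As $\phi$ has compact support and integral zero, the same inequality shows that $u\mapsto\int_M\phi u$ is a continuous functional on $\mathcal H$. Therefore
\[
E(u)=\int_M\bigl(\tfrac12|\nabla u|^2+\phi u\bigr)
\]
has a minimizer $u$, unique up to a constant. It solves $\Delta u=\phi$ weakly, so it is smooth by elliptic regularity.

Let $L$ be a bound for $|u|$ on the support of $\phi$. Replacing $u$ by $\max(-L,\min(u,L))$ does not change $\int_M\phi u$ and does not increase $|\nabla u|$. The truncated function is thus also a minimizer, and uniqueness shows that $u$ is bounded.

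Now lift $u$ to $\HH$. The interior gradient estimate \cite[Theorem 8.32]{GT01} gives $|\nabla u(z)|\ll\sup(|u|+|\Delta u|)$, the supremum being over the unit ball about $z$. The constant does not depend on $z$, since all these balls are isometric.
\end{proof}

\section{Effective equidistribution}\label{sec:equi}

In this section $B=B(x,r)$ is any cap, and $\max(1,1/r)\le R\le Q$.

\subsection{Averages over sectors}

\begin{lem}\label{green}
One has
\[
\int_{\log R}^{\log Q}\!\int_BF\,d\sigma\,dt=\sigma(B)\log(Q/R)+O(r^n).
\]
\end{lem}

\begin{proof}
We must show that the integral of $F-1=\Delta u$ is $O(r^n)$. This is clear for the part with $t\le1$, because $F$ is bounded. What remains, if anything, is a range $a\le t\le b$ with $a=\max(1,\log R)$. Let $\nabla_S$ and $\Delta_S$ be the gradient and Laplacian of $\Sn$. In polar coordinates,
\[
\Delta u=\partial_t(\partial_tu+nu)+n(\coth t-1)\,\partial_tu+\frac{\Delta_Su}{\sinh^2t},
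\]
and Proposition \ref{poisson} gives $|u|+|\partial_tu|\ll1$ and $|\nabla_Su|\ll\sinh t$. The first two terms have bounded integrals over $[a,b]$, so they contribute $O(r^n)$. The boundary of $B$ has area $O(r^{n-1})$, so the divergence theorem gives $\int_B\Delta_Su\,d\sigma=O(r^{n-1}\sinh t)$. The third term therefore contributes $O(r^{n-1}e^{-a})$, and $e^{-a}\le1/R\le r$.
\end{proof}

\subsection{Rational points in caps}

\begin{prop}\label{mertens}
Let $\mathcal V$ be the set of $v\in\cP$ with $R\le q_v<Q$ and $\|x_v-x\|<r+c/q_v$. Then
\begin{equation}\label{local}
\sum_{v\in\mathcal V}q_v^{-n}\le\kappa\,\sigma(B)\log(Q/R)+O(r^n).
\end{equation}
Moreover, for all $Q\geq 1$,
\begin{equation}\label{global}
\sum_{v\in\cP,\ q_v<Q}q_v^{-n}=\kappa\log Q+O(1).
\end{equation}
\end{prop}

\begin{proof}
Split $\mathcal V$ into blocks $Y\le q_v<2Y$, where $Y=R,2R,4R,\dots$ and $Y<Q$. By \eqref{shell}, the $v\in\mathcal V$ with $\|x_v-x\|>r-2/q_v$ contribute
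\[
\ll\sum_Y(rY)^{n-1}Y^{-n}\ll r^{n-1}/R\le r^n
\]
to the sum in \eqref{local}. For every other $v\in\mathcal V$, \eqref{shadow} shows that $H_v$ lies in the sector $\{t>\log R,\ \alpha\in B\}$. So by \eqref{mass} and \eqref{tail},
\[
q_v^{-n}=\kappa\int_{\log R}^{\log Q}\!\int_Bf(h_v)\,d\sigma\,dt+O\bigl(q_v^{-n-2}+(q_vQ)^{-n/2}\bigr).
\]
We sum over these $v$. Since $f\ge0$, the integrals add up to at most the integral in Lemma \ref{green}. By \eqref{ball}, the errors add up to
\[
\ll r^n\sum_Y\bigl(Y^{-2}+(Y/Q)^{n/2}\bigr)\ll r^n .
\]
This proves \eqref{local}.

Now take $r=3$ and $R=1$, so that $B=\Sn$. Then \eqref{local} is the upper bound in \eqref{global}. For the lower bound, note that only horoballs with $q_v<Q$ meet $\{t\le\log Q\}$, and that $\sum_{v\in\cP} q_v^{-n-2}<\infty$ by \eqref{ball}. Lemma \ref{green} and \eqref{mass} give
\[
\log Q+O(1)=\int_{\{t\le\log Q\}}F\,d\mu\le\sum_{q_v<Q}\int f(h_v)\,d\mu=\kappa^{-1}\sum_{q_v<Q}q_v^{-n}+O(1).\qedhere
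\]
\end{proof}

\section{Effective estimate for the counting function}\label{sec:count}

Every pair $(\mathbf p,q)$ counted by $N_{T,c}$ is uniquely of the form $kv$, with $k\ge1$ an integer and $v\in\cP$. We treat each $k$ separately. For $t\in\R$, define a function $X_k(t)$ of $\alpha\in\Sn$ and a constant $A_k$ by
\[
X_k(t)=\Bigl|\Bigl\{v\in\cP:\ q_v<e^t,\ \|\alpha-x_v\|<\frac{c}{kq_v}\Bigr\}\Bigr|,\qquad A_k=\omega\kappa\,(c/k)^n .
\]
Note that $X_k(t)=0$ for $t\le0$.

\begin{prop}\label{variance}
Let $k\geq1$ and $0\le a\le b$. Put $\ell=b-a$ and $X=X_k(b)-X_k(a)$. Then
\[
\int X\,d\sigma=A_k\ell+O(k^{-n}),\qquad\int(X-A_k\ell)^2\,d\sigma\ll k^{-n}(\ell+1).
\]
\end{prop}

\begin{proof}
Put $\rho=c/k$ and $B_v=B(x_v,\rho/q_v)$. Let $v$ and $w$ range over the elements of $\cP$ with denominator in $[e^a,e^b)$, so that $X=\sum_v\mathbf 1_{B_v}$. The first claim follows from \eqref{cap} and \eqref{global}.

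Fix $w$, put $r=\rho/q_w$, and consider those $v$ with $q_v\ge q_w$ for which $B_v$ meets $B_w$. They satisfy $\|x_v-x_w\|<r+\rho/q_v\le2r$. By \eqref{ball}, only $O(1)$ of them have $q_v<1/r$, and for these we use $\sigma(B_v\cap B_w)\le\omega r^n$. For the others, if there are any, we use $\sigma(B_v\cap B_w)\le\omega\rho^nq_v^{-n}$ and apply \eqref{local} with $B=B_w$, $R=\max(q_w,1/r)$ and $Q=e^b$. Together these give
\[
\sum_{v:\ q_v\ge q_w}\sigma(B_v\cap B_w)\le\omega\rho^nq_w^{-n}\bigl(A_k(b-\log q_w)+O(1)\bigr).
\]
By \eqref{global} we have $\sum_wq_w^{-n}\ll\ell+1$ and
\[
\sum_wq_w^{-n}(b-\log q_w)=\int_a^b\sum_{e^a\le q_w<e^t}q_w^{-n}\,dt=\tfrac12\kappa\ell^2+O(\ell).
\]
Therefore
\[
\int X^2\,d\sigma\le2\sum_w\sum_{v:\ q_v\ge q_w}\sigma(B_v\cap B_w)\le A_k^2\ell^2+O\bigl(k^{-n}(\ell+1)\bigr).
\]
Expanding $(X-A_k\ell)^2$ and using the first claim gives the second.
\end{proof}

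\begin{proof}[Proof of Theorem \ref{main}]
For integers $j\ge0$ put
\[
Z(j)=\sum_{k\ge1}X_k(j-\log k),\qquad D_k(j)=X_k(j-\log k)-A_k\max(j-\log k,0).
\]
Thus $Z(j)$ counts all the approximants $(\mathbf p,q)$ of $\alpha$ with $q<e^j$. Since $\sum_kA_k\log k$ converges,
\begin{equation}\label{decomp}
Z(j)=C_{c,n}\,j+\sum_{k\ge1}D_k(j)+O(1),\qquad C_{c,n}\coloneqq\sum_{k\ge1}A_k=\zeta(n)\,\omega\kappa\,c^n .
\end{equation}

For $m\ge1$ let $D^*_{k,m}=\max_{0\le j\le2^m}|D_k(j)|$. Consider the dyadic intervals $[a,b)\subset[0,2^m)$ of length at least $1$. Their total length is $(m+1)2^m$, and each $[0,j)$ with $j\le2^m$ is a disjoint union of at most $m+1$ of them. Since $D_k(0)=0$, the Cauchy--Schwarz inequality and Proposition \ref{variance} give
\[
\int(D^*_{k,m})^2\,d\sigma\le(m+1)\sum_{[a,b)}\int\bigl(D_k(b)-D_k(a)\bigr)^2\,d\sigma\ll m^22^mk^{-n}.
\]
We use this for $k\le2^m$. For larger $k$ we use the trivial bound $D^*_{k,m}\le X_k(2^m)+2^mA_k$, whose right side has integral $O(2^mk^{-n})$. As $n\ge2$, we obtain
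\[
\int\sum_{k\ge1}D^*_{k,m}\,d\sigma\ll m2^{m/2}\sum_{k\le2^m}k^{-n/2}+2^m\sum_{k>2^m}k^{-n}\ll m^22^{m/2}.
\]
Hence $\sum_mm^{-4}2^{-m/2}\sum_kD^*_{k,m}$ is integrable, and so it is finite for almost every $\alpha$. For such $\alpha$ we have $\sum_kD^*_{k,m}=O_\alpha(m^42^{m/2})$. Choosing $m$ with $2^{m-1}<j\le2^m$, we deduce from \eqref{decomp} that
\[
Z(j)=C_{c,n}\,j+O_\alpha\bigl(j^{1/2}\log^4j\bigr)\qquad(j\ge2).
\]
Finally, $e^{T-1}\le\cosh T\le e^T$ gives $Z(\lfloor T\rfloor-1)\le N_{T,c}(\alpha)\le Z(\lfloor T\rfloor+1)$, and the estimate follows.
\end{proof}

\paragraph{\textbf{Computation of the constant}}
It remains to express $C_{c,n}$ without reference to $f$. For $v\in\cP$, choose half-space coordinates $(\xi,y)\in\R^n\times(0,\infty)$ on $\HH$ in which $h_v=1/y$. The stabilizer of $v$ in $\Gamma$ acts on $\xi$ alone, and the volume element is $h_v^{n-1}\,dh_v\,d\xi$. The horoballs are disjoint, so for $0<h\le1/2$ the image of $\bigcup_v\{h_v<h\}$ in $M$ has volume $Vh^n$, with $V>0$ independent of $h$. The layers $\{1/4\le h_v<1/2\}$ lie in $\cK$, so $V$ and $\operatorname{vol}(M)$ are finite by Lemma \ref{compact}. The identity $\int_M(F-1)=0$ now reads $V\int_0^\infty nh^{n-1}f(h)\,dh=\operatorname{vol}(M)$. By \eqref{mass} and \eqref{decomp},
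\begin{equation}\label{constant}
C_{c,n}=\frac{\zeta(n)\,(2c)^n}{\beta}\cdot\frac{\operatorname{vol}\bigl(\Gamma\backslash\bigcup_{v\in\cP}H_v\bigr)}{\operatorname{vol}(\Gamma\backslash\HH)},
\end{equation}
where $\beta$ is the integral in \eqref{mass0}.

\end{document}
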